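# A maximum principle proof of Chen's pinching theorem for the Ricci flow on asymptotically flat manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** E. Chen proved that the Ricci flow of an asymptotically flat manifold converges to Euclidean space in weighted norms if the $L^{n/2}$ norm of the curvature is small relative to the inverse of the Sobolev constant. We give a short proof. It rests on one observation: if $u$ solves the heat equation along the flow, then the pointwise inequality $\Delta u+|\nabla u|^2+9n|\mathrm{Rm}|\le 0$ is preserved. The proof uses no entropy, no Sobolev inequality at positive times and no Moser iteration. It works under a weaker hypothesis and gives the pinching constant $1/(10n)$.

## 1. Introduction

Let $(M^n,g_0)$, $n\ge3$, be complete, connected and *asymptotically flat of order* $\tau>0$. This means that outside a compact set $M$ is diffeomorphic to the exterior of a ball in $\mathbb R^n$, and that in these coordinates
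$$\partial^\alpha\big((g_0)_{ij}-\delta_{ij}\big)=O(|x|^{-\tau-|\alpha|})\quad\text{for all }\alpha .$$
Fix a smooth function $r\ge1$ that equals $|x|$ outside a compact set, and let $D$ be the connection of $g_0$. Convergence in $C^\infty_{-\beta}$ means convergence in each of the norms
$$\|h\|_{C^k_{-\beta}}=\sum_{j=0}^k\sup_M\, r^{\beta+j}|D^jh|_{g_0}.$$
Such a manifold has a finite *Sobolev constant* $C_{g_0}$, the least constant with
$$\|\phi\|_{L^{2n/(n-2)}}^2\le C_{g_0}\int_M|D\phi|^2\,dV_{g_0}\qquad\text{for all }\phi\in C_c^\infty(M).$$
We use the norm $|\mathrm{Rm}|^2=R_{ijkl}R^{ijkl}$.

**Theorem A** (Chen [C]). *There is $\delta(n)>0$ such that, if $\|\mathrm{Rm}_{g_0}\|_{L^{n/2}}<\delta(n)/C_{g_0}$, then the Ricci flow starting at $g_0$ exists for all $t\ge0$ and converges to flat $\mathbb R^n$ in $C^\infty_{-\tau'}$ for every $\tau'\in(0,\min(\tau,n-2))$. In particular, $M$ is diffeomorphic to $\mathbb R^n$.*

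### Previous proofs

Chen's proof has four stages.

1. Perelman's entropy [P] carries a logarithmic Sobolev inequality along the flow.
2. Heat semigroup arguments of Davies and Ye turn it into a Sobolev inequality.
3. Integral estimates and two Moser iterations give long-time existence and $\sup_M|\mathrm{Rm}|=o(1/t)$.
4. An adaptation of the work of Y. Li [L] gives the weighted convergence.

Chau and Martens [CM1, CM2] extended the long-time existence to complete manifolds of bounded curvature and to some of unbounded curvature, following the same outline. They obtain $|\mathrm{Rm}|\le(5e)^{n/2}/t$, and [CM2] records the admissible value $\delta(n)=10^{-6}n^{-2}$. For weighted convergence, [CM1] also appeals to [L].

Local versions were developed by Chan–Chen–Lee [CCL], Chan–Huang–Lee [CHL] and others; see the introduction of [CM2] for a survey. Huang and Peng [HP] extended the diffeomorphism statement. These works cover manifolds that are not asymptotically flat, which we do not treat. Every proof of Theorem A known to us uses Perelman's entropy to control integral norms of the curvature along the flow.

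### What is new

We replace all four stages by a pointwise argument, and we prove the following stronger statement.

**Theorem 1.** *Let $(M^n,g_0)$, $n\ge3$, be asymptotically flat of order $\tau>0$, and suppose that*
$$10n\int_M|\mathrm{Rm}_{g_0}|\,\phi^2\,dV_{g_0}\le\int_M|D\phi|^2\,dV_{g_0}\qquad\text{for all }\phi\in C_c^\infty(M).\tag{1}$$
*Then:*

*(a) The Ricci flow $g(t)$ starting at $g_0$ exists for all $t\ge0$, and $|\mathrm{Rm}|\le1/t$.*

*(b) There is a metric $g_\infty$ on $M$ such that $g(t)-g_\infty\to0$ in $C^\infty_{-\tau'}$ for every $\tau'\in(0,\min(\tau,n-2))$.*

*(c) $(M,g_\infty)$ is isometric to Euclidean $\mathbb R^n$.*

*(d) $t\sup_M|\mathrm{Rm}|\to0$ as $t\to\infty$.*

The Hölder and Sobolev inequalities give
$$\int|\mathrm{Rm}_{g_0}|\,\phi^2\le C_{g_0}\|\mathrm{Rm}_{g_0}\|_{L^{n/2}}\int|D\phi|^2 .$$
So **Theorem 1 implies Theorem A with $\delta(n)=1/(10n)$.** Hypothesis (1) is strictly weaker than Chen's (see Section 6).

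The idea is as follows. Fix $0<\sigma<\min(\tau,n-2)$. Solving one linear elliptic equation turns (1) into a positive function $u_0=O(r^{-\sigma})$ that satisfies
$$\Delta u+|\nabla u|^2+9n|\mathrm{Rm}|\le0.\tag{$*$}$$
Let $u$ evolve from $u_0$ by the heat equation. The maximum principle shows that $(*)$ persists. Hence $9n|\mathrm{Rm}|\le-\partial_tu$, and so
$$9n\int_0^\infty|\mathrm{Rm}|(x,t)\,dt\le u_0(x)=O(r^{-\sigma}).$$
This gives both the convergence of the metric and its spatial decay rate.

**Sources of the ideas.** The passage from a nonnegative Schrödinger operator to a positive supersolution, and to its logarithm, is classical; see Fischer-Colbrie and Schoen [FS]. Controlling curvature through a potential function is familiar on surfaces [H2] and in Kähler geometry [NT]. Our computation is of Li–Yau type [LY]. It is closest to that of Bamler and Zhang [BZ, Lemma 3.1], who bound $|\Delta u|$ along a Ricci flow in terms of the scalar curvature. Here the estimate goes the other way: $-\Delta u$ bounds the full curvature tensor. To our knowledge the preservation of $(*)$ is new.

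## 2. Standard tools

We write $\nabla$ and $\Delta$ for the connection and Laplacian of $g(t)$, and put $\Box=\partial_t-\Delta$. Norms of $D$-derivatives are taken with respect to $g_0$, and other norms with respect to $g(t)$ unless indicated. Asymptotic flatness gives
$$|D^kr|\le C_kr^{1-k},\qquad |D^k\mathrm{Rm}_{g_0}|\le C_kr^{-2-\tau-k}.\tag{2}$$

Besides linear elliptic and parabolic theory, we use three textbook facts about the Ricci flow.

**Existence** (Shi [S]; uniqueness by Chen–Zhu [CZ]). There is a unique maximal complete Ricci flow $g(t)$, $0\le t<T_*$, that starts at $g_0$ and has bounded curvature on compact time intervals. If the curvature is bounded on $M\times[0,T_*)$, then $T_*=\infty$.

**Evolution equations** ([H1], [CLN]). We have $\partial_t\mathrm{Rm}=\Delta\mathrm{Rm}+\mathrm{Rm}*\mathrm{Rm}$ and
$$\Box|\mathrm{Rm}|^2\le-2|\nabla\mathrm{Rm}|^2+16|\mathrm{Rm}|^3.\tag{3}$$
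If $\Box u=0$, then Bochner's formula and the variation formula for $\Delta$ give
$$\Box|\nabla u|^2=-2|\nabla^2u|^2,\qquad \Box\Delta u=2\langle\mathrm{Ric},\nabla^2u\rangle.\tag{4}$$

**Shi's local estimates** ([S]; see [MT, Chapter 3], which includes P. Lu's version (ii)). Consider a complete Ricci flow with $|\mathrm{Rm}|\le K\rho^{-2}$ on $B\times[0,T]$, where $B=B_{g(0)}(x,\rho)$ and $T\le\rho^2$. Then the following hold for $0<t\le T$, with $C=C(n,k,K)$.

(i) $|\nabla^k\mathrm{Rm}|(x,t)\le C\rho^{-2}t^{-k/2}$.

(ii) If also $|\nabla^j\mathrm{Rm}|\le K\rho^{-2-j}$ on $B\times\{0\}$ for $j\le k$, then $|\nabla^k\mathrm{Rm}|(x,t)\le C\rho^{-2-k}$.

Curvature bounds are converted into bounds on the metric in the usual way.

**Lemma 2.** *Let $x\in M$ and $\rho>0$. Suppose that $\int_0^T\rho^j|\nabla^j\mathrm{Rm}|(x,t)\,dt\le K$ for $0\le j\le k$. Then at $x$, for $t\le T$,*
$$C^{-1}g_0\le g(t)\le Cg_0,\qquad \rho^k|D^kg(t)|\le C,\qquad\text{where } C=C(n,k,K).$$

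*Proof.* For $k=0$, integrate $|\partial_t\log g(X,X)|\le2|\mathrm{Ric}|$. Now let $k\ge1$ and argue by induction. Since $\nabla-D=g^{-1}*Dg$, the tensor $\partial_tD^kg=-2D^k\mathrm{Ric}$ is a sum of contractions, by $g^{-1}$, of terms
$$D^{i_1}g\otimes\dots\otimes D^{i_p}g\otimes\nabla^j\mathrm{Ric},\qquad i_1+\dots+i_p+j=k.$$
The induction hypothesis gives
$$|\partial_t(\rho^kD^kg)|\le C|\mathrm{Rm}|\,|\rho^kD^kg|+C\sum_{j=0}^k\rho^j|\nabla^j\mathrm{Rm}|.$$
Gronwall's inequality completes the proof. ∎

Fix $T<T_*$. By (ii) and Lemma 2, the metrics $g(t)$, $t\le T$, are uniformly equivalent to $g_0$, and each $D^kg$ is bounded on $M\times[0,T]$. This has two standard consequences.

**Maximum principle.** *Let $F$ be smooth and bounded above on $M\times[0,T]$, with $F(\cdot,0)\le0$. If there is a constant $K\ge0$ such that $\Box F\le KF$ wherever $F>0$, then $F\le0$.*

Indeed, $|\Delta r|\le Cr$ on $M\times[0,T]$. So for each $\eta>0$ the function $F-\eta e^{(K+C+1)t}r$, which is negative initially and near infinity, cannot have a first zero.

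**Heat equation.** *Let $f_0$ be smooth, with $D^kf_0$ bounded for each $k\ge1$. Then $\Box f=0$, $f(\cdot,0)=f_0$ has a solution on $M\times[0,T_*)$ such that $f-f_0$ and all its spatial derivatives are bounded on compact time intervals.*

To see this, solve $\Box v=\Delta f_0$, $v(\cdot,0)=0$ by exhaustion, using the bound $|v|\le t\sup|\Delta f_0|$ and Schauder estimates, and put $f=f_0+v$. The solutions for different $T$ agree by the maximum principle.

From now on we assume (1) and fix $\sigma$ with $0<\sigma<\min(\tau,n-2)$. Constants $C$ and $C_k$ may depend on $g_0$ and $\sigma$, but not on $x$ or $t$.

## 3. The initial potential

**Lemma 3.** *There is a smooth function $u_0$ that satisfies $(*)$ for the metric $g_0$, with*
$$u_0\ge\tfrac12r^{-\sigma},\qquad |D^ku_0|\le C_kr^{-\sigma-k}\quad(k\ge0).$$

*Proof.* Everything in this proof refers to $g_0$. Put
$$V=9n\big(|\mathrm{Rm}|^2+\varepsilon^2r^{-4-2\tau}\big)^{1/2},\qquad P=-\Delta-V.$$
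Then $V$ is smooth, $|D^kV|\le C_kr^{-2-\tau-k}$, and $0\le V-9n|\mathrm{Rm}|\le9n\varepsilon r^{-2-\tau}$. Since $r^{-2-\tau}\in L^{n/2}$, hypothesis (1) and the Sobolev inequality allow us to fix $\varepsilon>0$ so small that
$$\int\big(|D\phi|^2-V\phi^2\big)\ge\frac1{20}\int|D\phi|^2\qquad\text{for all }\phi\in C_c^\infty(M).\tag{5}$$
Hence the Dirichlet problem for $P$ is solvable on every smooth bounded domain $\Omega$. We also have a comparison principle: if $z\le0$ on $\partial\Omega$ and $Pz\le0$ wherever $z>0$, then $z\le0$. This follows by taking $\phi=\max(z,0)$ in (5).

At infinity,
$$P(1+r^{-\sigma})=\sigma(n-2-\sigma)r^{-2-\sigma}+O(r^{-2-\tau}).$$
By the choice of $\sigma$, this is positive outside a compact set. Choose $f\in C_c^\infty(M)$ with $f\ge0$ and
$$P(1+r^{-\sigma})+f\ge0\quad\text{on }M.$$
Since $P1\le0$, we also have $Pr^{-\sigma}\ge0$ outside $\operatorname{supp}f$.

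For large $j$, solve $Py_j=f$ on $\{r<j\}$ with zero boundary values. By comparison, $y_j\ge0$. By (5) and the Sobolev inequality,
$$\|y_j\|^2_{L^{2n/(n-2)}}\le C\int fy_j\le C\|y_j\|_{L^{2n/(n-2)}}.$$
Interior estimates therefore bound $y_j$ and its derivatives on compact sets, uniformly in $j$. In particular $y_j\le Cr^{-\sigma}$ on $\operatorname{supp}f$. Comparison, applied to $y_j-Cr^{-\sigma}$, extends this bound to all of $\{r<j\}$.

A subsequence converges to a solution of $Py=f$ with $0\le y\le Cr^{-\sigma}$. Interior estimates on the coordinate balls $B(x,|x|/2)$, rescaled to unit size, give $|D^ky|\le C_kr^{-\sigma-k}$.

Let $w=1+r^{-\sigma}+y$ and $u_0=\log w$. Then $u_0$ has the stated bounds. Since $Pw\ge0$,
$$\Delta u_0+|Du_0|^2=\frac{\Delta w}{w}\le-V\le-9n|\mathrm{Rm}|.\qquad∎$$

## 4. The preserved inequality

Let $u$ solve $\Box u=0$ with $u(\cdot,0)=u_0$. By the maximum principle, $u\ge0$. We have $|\mathrm{Ric}|^2\le n|\mathrm{Rm}|^2$ and $(\Delta u)^2\le n|\nabla^2u|^2$. So (4) gives, for either sign,
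$$\Box\big(|\nabla u|^2\pm\Delta u\big)\le|\mathrm{Ric}|^2-|\nabla^2u|^2\le n|\mathrm{Rm}|^2-\frac1n(\Delta u)^2.\tag{6}$$
The plus sign will show that $(*)$ is preserved. The minus sign will give the decay of the curvature.

**Proposition 4.** *Inequality $(*)$ holds on $M\times[0,T_*)$.*

*Proof.* For $0<\varepsilon\le1$, let $\kappa=(|\mathrm{Rm}|^2+\varepsilon^2)^{1/2}$. Since $|\nabla\kappa|\le|\nabla\mathrm{Rm}|$, inequality (3) gives $\Box\kappa\le8\kappa^2$. Put
$$Q=\Delta u+|\nabla u|^2+9n\kappa .$$
By (6),
$$\begin{aligned}\Box Q&\le 73n\kappa^2-\frac1n(\Delta u)^2\\&\le81n\kappa^2-\frac1n(\Delta u)^2\\&=18\kappa\,(9n\kappa+\Delta u)-\frac1n(9n\kappa+\Delta u)^2\\&\le18\kappa\,Q.\end{aligned}$$
Fix $T<T_*$. On $M\times[0,T]$ the function $Q$ is bounded, and $18\kappa\le K$ for some $K$ independent of $\varepsilon$. By Lemma 3, $Q\le9n\varepsilon$ at $t=0$. The maximum principle gives $Q\le9n\varepsilon e^{Kt}$. Now let $\varepsilon\to0$. ∎

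**Proposition 5.** *We have $T_*=\infty$, and for all $x\in M$ and $t\ge0$,*
$$t\,|\mathrm{Rm}|(x,t)\le1,\tag{7}$$
$$9n\int_t^\infty|\mathrm{Rm}|(x,s)\,ds\le u(x,t)\le u_0(x),\tag{8}$$
$$|\mathrm{Rm}|(x,t)\le Cr(x)^{-2}.\tag{9}$$

*Proof.* Put $H=|\nabla u|^2-\Delta u$. By $(*)$,
$$9n|\mathrm{Rm}|\le-\Delta u\le H\le-2\Delta u.\tag{10}$$
Substituting this into (6) gives
$$\Box H\le-\frac{80}{81n}(\Delta u)^2\le-\frac{H^2}{5n}.$$
By the maximum principle, $H\le b$ for every smooth positive function $b$ such that
$$\Box b\ge-\frac{b^2}{5n},\qquad b(\cdot,0)\ge H(\cdot,0).\tag{11}$$

First take $b=5n/(t+t_0)$, with $t_0>0$ small. Then $|\mathrm{Rm}|\le1/(t+t_0)$ by (10). This proves $T_*=\infty$ and (7).

Next, (10) says that $\partial_tu=\Delta u\le-9n|\mathrm{Rm}|$. Integrating in time and using $u\ge0$ gives (8).

For (9), let $\psi$ solve $\Box\psi=0$ with $\psi(\cdot,0)=r$. By (4) and the maximum principle, $\psi\ge1$ and $|\nabla\psi|\le L:=\sup_M|Dr|$. For $a>0$,
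$$\Box\psi^{-a}=-a(a+1)\psi^{-a-2}|\nabla\psi|^2 .$$
We use this identity twice.

- Take $a=2$. By Lemma 3, $H(\cdot,0)\le\Lambda r^{-2}$ for some $\Lambda\ge30nL^2$. Then $b=\Lambda\psi^{-2}$ satisfies (11), so $H\le\Lambda\psi^{-2}$.
- Take $a=\sigma$. Then $\Box\psi^{-\sigma}\le0$, and $\psi^{-\sigma}\le2u$ at $t=0$. Hence $\psi^{-\sigma}\le2u\le2u_0\le Cr^{-\sigma}$ at all times.

Together these give $H\le Cr^{-2}$, and (9) follows from (10). ∎

This proves Theorem 1(a).

## 5. Convergence

**Proof of (b).** By (8) and the inequality $|\partial_t\log g(X,X)|\le2\sqrt n\,|\mathrm{Rm}|$, the metrics $g(t)$ converge pointwise to a metric $g_\infty$, and
$$e^{-u_0}g_0\le g(t)\le e^{u_0}g_0.$$
In particular,
$$|g(t)-g_0|_{g_0}\le Cr^{-\sigma}.\tag{12}$$

To control derivatives, we first show that
$$|\nabla^k\mathrm{Rm}|\le C_k(r^2+t)^{-1-k/2}.\tag{13}$$
Fix $x$ and put $\rho=r(x)/(2L)$, so that $r\ge r(x)/2$ on $B_{g_0}(x,\rho)$. If $t\le\rho^2$, then (13) follows from Shi's estimate (ii), using (9) and (2). If $t\ge\rho^2$, it follows from Shi's estimate (i) on the time interval $[t/2,t]$ with radius $\sqrt t$, using (7).

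Consequently $\int_0^\infty r^j|\nabla^j\mathrm{Rm}|\,dt\le C_j$ at every point. This follows from (8) for $j=0$ and from (13) for $j\ge1$. Lemma 2, with $\rho=r(x)$, now gives
$$|D^kg(t)|\le C_kr^{-k}.\tag{14}$$
By the Arzelà–Ascoli theorem, $g_\infty$ is smooth and $g(t)\to g_\infty$ smoothly on compact sets.

We now interpolate between (12) and (14). The Christoffel symbols of $g_0$ satisfy $\partial^\alpha\Gamma=O(r^{-1-|\alpha|})$, so $D$ and the coordinate derivatives define equivalent weighted norms near infinity. For large $|x|$, rescale the coordinate ball $B(x,|x|/2)$ to unit size, and apply the interpolation inequality
$$\|h\|_{C^k}\le C\|h\|_{C^0}^{1-k/m}\|h\|_{C^m}^{k/m}\qquad(m>k)$$
to the components of $g(t)-g_0$. This gives
$$r^k|D^k(g(t)-g_0)|\le C_{k,m}\,r^{-\sigma(1-k/m)}.\tag{15}$$
Letting $t\to\infty$ gives the same bound for $g_\infty$, so $g_\infty$ is asymptotically flat in the same coordinates.

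Let $0<\tau'<\sigma$ and $k\ge0$. Choose $m$ so large that $\eta:=\sigma(1-k/m)-\tau'>0$. Then
$$r^{\tau'+k}|D^k(g(t)-g_\infty)|\le Cr^{-\eta}\qquad\text{for all }t.$$
The left side is therefore small outside a large compact set, uniformly in $t$. It also tends to zero uniformly on each compact set. Hence it tends to zero uniformly on $M$. Since $\sigma<\min(\tau,n-2)$ was arbitrary and $g_\infty$ does not depend on $\sigma$, this proves (b).

**Proof of (c).** By (7), $g_\infty$ is flat. It is uniformly equivalent to $g_0$, so it is complete. Thus there is a Riemannian covering $\pi:\mathbb R^n\to(M,g_\infty)$. Put $p=\pi(0)$. Uniform equivalence also gives $\operatorname{vol}B(p,R)\ge cR^n$ for some $c>0$ and all large $R$.

Let $\gamma_1,\dots,\gamma_N$ be distinct deck transformations, and let $d=\max_i|\gamma_i(0)|$. Each point of $B(p,R)$ has at least $N$ preimages in $B(0,R+d)$. Hence
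$$NcR^n\le\omega_n(R+d)^n,$$
where $\omega_n$ is the volume of the unit ball. Letting $R\to\infty$ gives $N\le\omega_n/c$. So the deck group is finite, and it fixes the barycentre of an orbit. Since it acts freely, it is trivial, and $\pi$ is an isometry.

Theorem A is now proved.

**Proof of (d).** We have $|\nabla u|^2\le H\le5n/t$ and $0\le u\le Cr^{-\sigma}$. Since the metrics $g(t)$ are uniformly equivalent, it follows that $\sup_Mu(\cdot,t)\to0$.

By (13) and the evolution equation of $\mathrm{Rm}$, the function $s\mapsto|\mathrm{Rm}|(x,s)$ is Lipschitz on $[t,\infty)$ with constant $Ct^{-2}$. Its integral over $[t,\infty)$ is therefore at least $t^2|\mathrm{Rm}|^2(x,t)/(2C)$. By (8),
$$t^2|\mathrm{Rm}|^2(x,t)\le C\,u(x,t),$$
and the right side tends to zero uniformly in $x$. ∎

## 6. Two remarks

**The hypothesis persists, with $9n$ in place of $10n$.** Multiply $(*)$ by $\phi^2$ and integrate by parts. At every time,
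$$9n\int|\mathrm{Rm}|\,\phi^2\le\int\big(2\phi\langle\nabla\phi,\nabla u\rangle-\phi^2|\nabla u|^2\big)\le\int|\nabla\phi|^2 .$$
Earlier proofs obtain an inequality of this kind by controlling $C_{g(t)}$ and $\|\mathrm{Rm}\|_{L^{n/2}}$ separately. Proposition 4 propagates it directly, which is why the entropy is not needed.

**Hypothesis (1) does not bound $C_{g_0}\|\mathrm{Rm}\|_{L^{n/2}}$.** Let $\chi\not\equiv0$ be smooth and supported in $\{1<|x|<2\}$. On $\mathbb R^n$ put
$$g_N=\Big(1+\varepsilon\sum_{j=1}^N\chi(4^{-j}x)\Big)|dx|^2 .$$
Then $|\mathrm{Rm}_{g_N}|\le C\varepsilon|x|^{-2}$, with $C$ independent of $N$. By Hardy's inequality, a fixed small $\varepsilon>0$ makes (1) hold for all $N$. The constants $C_{g_N}$ are comparable to the Euclidean one. By scale invariance, $\int|\mathrm{Rm}_{g_N}|^{n/2}\,dV_{g_N}$ is a fixed positive multiple of $N$. So Theorem 1 applies to metrics that violate the hypothesis of Theorem A by an arbitrarily large factor.
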